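\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\et}{\textnormal{\'et}}

\title{\textsc{Algebraic cycles on very general real abelian varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
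Let $A$ be a principally polarized abelian variety of dimension $g$ over $\RR$, very general in any component of the real moduli space. We determine which classes in $H^k(A(\RR),\ZZ/2)$ are algebraic, for all $k\le g-O(\sqrt g)$: they are the polynomials in divisor classes. If $A(\RR)$ has $2^g$ components, we also constrain the class of every subvariety of positive dimension. As an application, for large $g$, torsion classes violate the real integral Hodge conjecture in each codimension $2\le k\le g-1$, and a real curve with non-zero class has genus at least $2^{g-O(\sqrt g)}$. The proof uses dense families of non-simple real abelian varieties to carry the class of a real cycle to the boundary of the moduli space, even when the cycle does not remain real along the way.
\end{abstract}

\section{Introduction}

Let $g$ be a positive integer, and let $\mathscr A_g^\RR$ be the moduli space of principally polarized abelian varieties of dimension $g$ over $\RR$, as constructed by Gross--Harris \cite{GH81} and Silhol \cite{Sil89}. A property holds for \emph{very general} $A$ if it holds outside a countable union of nowhere dense closed subsets of $\mathscr A_g^\RR$. The space $\mathscr A_g^\RR$ is disconnected, and $A$ may lie in any of its components.

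The real locus $A(\RR)$ is a disjoint union of $2^r$ tori of dimension $g$, where $0\le r\le g$. We call $A$ \emph{maximal} if $r=g$. Following Borel and Haefliger \cite{BH61}, the real locus of a subvariety of codimension $k$ has a class in $H^k(A(\RR),\FF)$. These classes span a subspace
\[
H^k_{\alg}(A(\RR))\subset H^k(A(\RR),\FF).
\]
The main result of this paper computes it.

\begin{theorem}\label{main}
Let $k\ge2$ satisfy $k+4\sqrt k+10\le g$, and let $A\in\mathscr A_g^\RR$ be very general. Then $H^k_{\alg}(A(\RR))$ is spanned by products of divisor classes. More precisely, for the classes $e_1,\dots,e_r,\theta\in H^1_{\alg}(A(\RR))$ of Lemma \ref{divisors},
\[
H^k_{\alg}(A(\RR))=\textstyle\bigwedge^k\langle e_1,\dots,e_r\rangle+\theta\cdot\bigwedge^{k-1}\langle e_1,\dots,e_r\rangle .
\]
\end{theorem}

Thus $H^k_{\alg}(A(\RR))$ has dimension at most $\binom{r+1}{k}$, inside a space of dimension $2^r\binom gk$. The method also gives information in the remaining codimensions. By translation, a class in $H^k(A(\RR),\FF)$ is a map from $\pi_0(A(\RR))\cong\FF^r$ to $H^k(A(\RR)^0,\FF)$. Such a map is a polynomial, and we may speak of its \emph{degree}.

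\begin{theorem}\label{second}
Let $g\ge72$, put $h=4\lceil\sqrt g\,\rceil$, and let $A\in\mathscr A_g^\RR$ be maximal and very general.
\begin{enumerate}
\item[\textbf{A.}] For $2\le k\le g-1$, every class in $H^k_{\alg}(A(\RR))$ has degree at most $2h+1$. For $k=g-1$, it has degree at most $h+2$.
\item[\textbf{B.}] Let $Z\subset A$ be a subvariety of codimension $2\le k\le g-1$ with non-zero class in $H^k(A(\RR),\FF)$. Then $Z(\RR)$ meets at least $2^{g-2h-1}$ components of $A(\RR)$. If $Z$ is a curve, its geometric genus is at least $2^{g-h-2}-1$.
\item[\textbf{C.}] If $g\ge200$, then in every codimension $2\le k\le g-1$ there is a $2$-torsion class that violates the real integral Hodge conjecture for $A$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of Theorem \ref{main} gives a slightly larger range, see (\ref{range}); for instance, $k=2$ is allowed as soon as $g\ge9$. The theorem is false for $k=g\ge2$ and $A$ maximal, because of the classes of points. In the last $O(\sqrt g)$ codimensions below $g$ we do not determine $H^k_{\alg}(A(\RR))$ exactly, and we prove nothing about abelian threefolds.
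\end{remark}

Let us compare this with earlier work. Over $\CC$, the Hodge ring of a very general principally polarized abelian variety is generated over $\QQ$ by the polarization \cite{Mat58}. Theorem \ref{main} is a real counterpart of this fact, but it is not explained by Hodge theory. Put $G=\mathrm{Gal}(\CC/\RR)$. Benoist and Wittenberg \cite{BW20a} single out a subgroup $\mathrm{Hdg}_G^{2k}(A(\CC),\ZZ(k))_0$ of equivariant cohomology, by a Hodge-theoretic and a topological condition. The \emph{real integral Hodge conjecture} is the property that this group consists of algebraic classes. For maximal $A$, it would imply that every class in $H^k(A(\RR),\FF)$ of degree less than $k$ is algebraic; see \S\ref{proofsecond}. All these classes lift to torsion classes in equivariant cohomology. They are therefore invisible to the Hodge structure of $A_\CC$, and also to the methods with rational coefficients of Nori \cite{Nor93} and Fakhruddin \cite{Fak96}.

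The conjecture holds for divisors and for zero-cycles \cite[\S2.3]{BW20a}. De Gaay Fortman \cite{GF24} proved it modulo torsion for real abelian threefolds, and showed that part of the torsion in codimension two is algebraic on every real abelian variety. In dimension at least four it fails modulo torsion, by the theorem of Engel, de Gaay Fortman and Schreieder \cite{EGFS25} on complex abelian varieties. That theorem is one of our inputs, through Lemma \ref{parity}(b). Benoist and Lerbet \cite{BL26} have recently studied the unramified cohomology of very general maximal abelian fourfolds. As far as we know, no torsion class on a real abelian variety was known to violate the conjecture.

The difficulty is the following. A real cycle on a very general $A$ spreads out over a ramified cover $T$ of the moduli space, and it has real deformations near $A$. On crossing the branch locus it may become imaginary. So one cannot specialize it to a degenerate real abelian variety, where an obstruction would be visible. (Over non-archimedean real closed fields one can start infinitely close to a degeneration; compare \cite[\S9]{BW20b}.)

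We get around this with non-simple abelian varieties. De Gaay Fortman \cite{GF22}, extending work of Colombo and Pirola \cite{CP90}, proved that they are dense in $\mathscr A_g^\RR$. We thus move $A$ to a variety isogenous to a product $A_1\times A_2$, and we let $A_2$ vary in a compact Shimura variety $C$. For each $A_1$, the cover $T$ induces a cover of $C$. Its real points can disappear when $A_1$ moves. But if the isogeny is well chosen, the Ax--Schanuel theorem shows that its equivariant cohomology in low degree is controlled by a Lefschetz theorem. The relevant coefficient of our cycle class extends to a class in this cohomology, which can be followed while $A_1$ degenerates. In the limit it vanishes, for a motivic reason. The loss of $O(\sqrt g)$ codimensions is the dimension of $A_2$.

Two ideas are borrowed. The use of odd isogenies to move real cycles within a component of $\mathscr A_g^\RR$ comes from \cite{GF24}. Lemma \ref{axschanuel} is a finiteness statement in the period torsor of the kind studied by Baldi and Urbanik \cite{BU24}.

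\subsection{Outline of the paper}
In Section \ref{locus} we describe the homology of $A(\RR)$ and state Theorem \ref{key}, a criterion for a homology class to be orthogonal to all algebraic classes. Section \ref{semiabelian} contains the vanishing result that we use at the boundary, and Section \ref{hecke} the choice of the isogeny. We prove the criterion in Section \ref{family}. Theorems \ref{main} and \ref{second} are deduced from it in Section \ref{proofs}.

\section{The Real Locus of a Real Abelian Variety}\label{locus}

In this section we fix notation and state our criterion. Homology and cohomology have coefficients in $\FF$ unless indicated otherwise.

\subsection{Homology and divisors}
By \cite[\S9]{GH81} and \cite[Ch.~IV, \S4]{Sil89}, a component of $\mathscr A_g^\RR$ is described by the following data. We have a lattice $\Lambda$ with a symplectic form $E$ and a symplectic basis $a_1,\dots,a_g,b_1,\dots,b_g$. We have an integer $r$, and an involution $j\mapsto j'$ of $\{1,\dots,g\}$ which fixes $1,\dots,r$. They define an involution $\sigma$ of $\Lambda$ with $\sigma^*E=-E$, namely
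\[
\sigma(a_j)=a_j,\qquad \sigma(b_j)=-b_j\quad(j\le r),\qquad \sigma(b_j)=a_{j'}-b_j\quad(j>r).
\]
Put $V=\Lambda_\QQ$. The eigenspaces $V^+$ and $V^-$ of $\sigma$ are Lagrangian.

For a symplectic subspace $U\subset V$, let $\HH(U)$ be the Siegel space of complex structures on $U_\RR$ that are polarized by $E$, and write $\HH=\HH(V)$. If $U$ is $\sigma$-stable, then $\sigma$ acts on $\HH(U)$ by $J\mapsto-\sigma J\sigma$. In the Siegel coordinates attached to $U=U^+\oplus U^-$, the fixed locus $\HH(U)^\sigma$ is the convex cone of purely imaginary period matrices. Our component of $\mathscr A_g^\RR$ is a quotient of $\HH^\sigma$. The centralizer of $\sigma$ in $\Sp(V)$ is $\GL(V^+)$, and its real points act transitively on $\HH^\sigma$.

For every $J\in\HH^\sigma$, the real abelian variety $A_J=(V_\RR/\Lambda,J,\sigma)$ has the same real locus
\[
X=(V_\RR/\Lambda)^\sigma=\Big\{\sum_{j\le g}t_ja_j+\sum_{l\le r}y_l\,\frac{b_l}{2}\ :\ t_j\in\RR/\ZZ,\ y_l\in\FF\Big\}.
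\]
View $y_l$ as an element of $H^0(X)$, and let $e_j\in H^1(X)$ be the class of $dt_j$. The group structure makes $H_*(X)$ a ring. Put $x_l=[0]+[b_l/2]\in H_0(X)$. For $I\subset\{1,\dots,g\}$ and $L\subset\{1,\dots,r\}$, the monomials
\[
a_Ix_L=\prod_{j\in I}a_j\prod_{l\in L}x_l,\qquad e_Iy_L=\prod_{j\in I}e_j\prod_{l\in L}y_l
\]
form dual bases of $H_*(X)$ and $H^*(X)$. Algebraic classes are stable under translation. Hence:
\begin{equation}\label{translation}
\text{if }H^k_{\alg}(A_J(\RR))\text{ is orthogonal to }\xi\in H_k(X),\text{ then it is orthogonal to }\xi\cdot x_l .
\end{equation}

For a smooth real variety $M$, let $\cl\colon\CH^k(M)\to H^{2k}_G(M(\CC))$ be the equivariant cycle class map, and let $\cl_\RR\colon\CH^k(M)\to H^k(M(\RR))$ be the Borel--Haefliger map. Write $H^*(G)=\FF[\omega]$. By a theorem of Kahn and Krasnov \cite[Theorem 1.18]{BW20a},
\begin{equation}\label{kahn}
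\cl(z)|_{M(\RR)}=\sum_{j\ge0}\mathrm{Sq}^j(\cl_\RR(z))\,\omega^{k-j}\quad\text{in }H^*(M(\RR))[\omega].
\end{equation}

\begin{lemma}\label{divisors}
For every $J\in\HH^\sigma$, the space $H^1_{\alg}(A_J(\RR))$ contains $e_1,\dots,e_r$ and
\[
\theta=\sum_{j\le r}e_jy_j+\sum_{j>r,\ j'=j}e_j .
\]
\end{lemma}

\begin{proof}
The real Lefschetz $(1,1)$ theorem \cite[\S2.3]{BW20a} says that a class in $H^2_G(A_J(\CC),\ZZ(1))$ is algebraic if its image in $H^2(A_J(\CC),\CC)$ has type $(1,1)$. For $j\le r$, the invariant map $E(\cdot,b_j)\colon V_\RR/\Lambda\to\RR/\ZZ$ defines a class in $H^1_G(A_J(\CC),\ZZ)$. Its product with the generator of $H^1(G,\ZZ(1))$ is torsion, hence algebraic. This gives $e_j$.

For a suitable $J$, the variety $A_J$ is a product indexed by the orbits of $j\mapsto j'$. An orbit $\{j\}$ gives an elliptic curve. Its origin has class $e_j(1+y_j)$ if $j\le r$, and $e_j$ if $j>r$. An orbit of size two gives the Weil restriction of a complex elliptic curve. Its theta divisor is the sum of two conjugate curves and has Borel--Haefliger class zero. The equivariant class of the product theta divisor lifts the polarization, so it is algebraic for all $J\in\HH^\sigma$. This gives $\theta$.
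\end{proof}

\subsection{Test cycles}
A \emph{$G$-torus} is a compact real torus $K$ on which $G$ acts by group automorphisms. If $\dim K=w$, the map $R\Gamma(K)\to\FF[-w]$ induces, for every $G$-space $Y$, an integration map
$\int_K\colon H^n_G(Y\times K)\to H^{n-w}_G(Y)$.

\begin{lemma}\label{integration}
Let $K$ be a $G$-torus with $\dim K=w$ and $\dim K^G=k$. Let $M$ be a smooth real variety, let $\kappa\colon K\to M(\CC)$ be equivariant, and let $z\in\CH^k(M)$. Then
\[
\int_K\kappa^*\cl(z)=\big\langle\cl_\RR(z),\kappa_*[K^G]\big\rangle\,\omega^{2k-w}.
\]
In particular, the pairing on the right is zero if $w>2k$.
\end{lemma}

\begin{proof}
The normal bundle of $K^G$ is trivial and $G$ acts on it by $-1$, so its equivariant Euler class is $\omega^{w-k}$. The localization formula gives $\int_K\xi=\omega^{k-w}\int_{K^G}\xi$ in $\FF[\omega^{\pm1}]$. Now apply (\ref{kahn}).
\end{proof}

Let $N\subset\{1,\dots,g\}$ be stable under $j\mapsto j'$. Let $\Lambda_N$ be the $\sigma$-stable unimodular sublattice spanned by the $a_j,b_j$ with $j\in N$. A \emph{test cycle of dimension $2i$ on $N$} is a finite disjoint union $K$ of $\sigma$-stable subtori of $\Lambda_{N,\RR}/\Lambda_N$, each of dimension $2i$ and with fixed locus of dimension $i$. It has a class $[K^G]\in H_i(X)$.

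\begin{condition}\label{even}
There is a point of $\HH(\Lambda_{N,\QQ})^\sigma$, with associated real abelian variety $A_N$, such that every algebraic cycle of codimension $i$ on $A_{N,\CC}$ has even intersection number with $K$.
\end{condition}

\begin{lemma}\label{parity}
Condition \ref{even} holds if \textup{(a)} $i=1$ and $\int_KE$ is even, or \textup{(b)} $|N|\ge4$ and $2\le i\le|N|-1$.
\end{lemma}

\begin{proof}
The fixed locus of $\sigma$ is totally real of maximal dimension in the Siegel space. So we can take $A_{N,\CC}$ very general. Its N\'eron--Severi group is then $\ZZ E$, which gives (a). For (b) we use \cite[Theorem 1.1]{EGFS25}: on a very general complex principally polarized abelian variety of dimension $m\ge4$, the class of a cycle of codimension $2\le i\le m-1$ is an even multiple of the integral class $E^i/i!$.
\end{proof}

We can now state the criterion.

\begin{theorem}\label{key}
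Let $h$ be a positive multiple of $4$ with $2h\le g$. Let $N,P,Q\subset\{1,\dots,g\}$ be pairwise disjoint, with $N$ stable under $j\mapsto j'$, with $|Q|=h$, and with $p=|P|\le h^2/16$. Let $K$ be a test cycle of dimension $2i$ on $N$ that satisfies Condition \ref{even}. Let $J\in\HH^\sigma$ be very general.
\begin{enumerate}
\item[\textup{(i)}] The space $H^{p+i}_{\alg}(A_J(\RR))$ is orthogonal to $a_P\cdot[K^G]$.
\item[\textup{(ii)}] If $Q\subset\{1,\dots,r\}$, then $H^{p+i+h}_{\alg}(A_J(\RR))$ is orthogonal to $a_P\cdot[K^G]\cdot a_Qx_Q$.
\end{enumerate}
\end{theorem}

\section{Cycles on Semi-Abelian Varieties}\label{semiabelian}

This section proves a version of Theorem \ref{key} in which the circles $a_j$, $j\in P$, have become algebraic tori. It is important that the parameter space may be singular and may have no real points. Let $\mathbb S$ be the real torus with $\mathbb S(\CC)=\CC^*$ and conjugation $t\mapsto1/\bar t$, so that $\mathbb S(\RR)$ is the unit circle.

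\begin{proposition}\label{vanishing}
Let $K$ and $A_N$ be as in Condition \ref{even}. Put $W=\mathbb S^p\times A_N$ and $K_0=\mathbb S(\RR)^p\times K\to W(\CC)$. Let $Y$ be a separated scheme of finite type over $\RR$, let $\varphi\colon Y\times W\to M$ be a morphism to a smooth real variety, and let $z\in\CH^{p+i}(M)$. Then
\[
\int_{K_0}\varphi^*\cl(z)=0\quad\text{in }H^p_G(Y(\CC)).
\]
\end{proposition}

\begin{proof}
Put $k=p+i$ and $w=p+2i=\dim K_0$. We work on the category of smooth real schemes, and identify their \'etale cohomology with the equivariant cohomology of their complex points. For motivic cohomology we refer to \cite{MVW06}. Fix a K-injective Zariski resolution $\mathcal I$ of the motivic complex $\FF(k)$. Let $\mathcal N$ be the complex of presheaves $U\mapsto\mathcal I(U\times W)$, and $\mathcal N_{\et}$ its \'etale sheafification. The cycle map and integration over $K_0$ give a morphism
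\[
\psi\colon\mathcal N_{\et}\longrightarrow R\Gamma(W(\CC))\longrightarrow\FF[-w]
\]
in the derived category of \'etale sheaves. The middle term is a complex of $G$-modules, pulled back from $\mathrm{Spec}\,\RR$; it is the direct image of $\FF$ along $W\to\mathrm{Spec}\,\RR$, by smooth base change. We claim that $\psi=0$.

Let $\epsilon_j\colon W\to W$ replace the $j$-th coordinate of $\mathbb S^p$ by $1$. The $\epsilon_j^*$ are commuting idempotent endomorphisms of $\mathcal N$. We have $\psi\circ\epsilon_j^*=0$, because $\epsilon_j|_{K_0}$ factors equivariantly through a manifold of dimension $w-1$. It therefore suffices to show that $\psi$ vanishes on the direct summand $\mathcal N'$ cut out by $\prod_j(1-\epsilon_j^*)$.

Suppose that $U$ is a smooth scheme over $\CC$. Then $U\times W=\mathbb G_m^p\times U\times A_N$. By homotopy invariance and the Gysin sequence,
\[
H^n(\mathcal N'(U))=\{t_1,\dots,t_p\}\cup H^{n-p}_{\mathcal M}(U\times A_N,\FF(i)).
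\]
This group is zero for $n>w$, and it is $\CH^i(U\times A_N)/2$ for $n=w$. Every smooth real scheme has an \'etale cover by a complex one. Hence $\mathcal N'_{\et}$ has no cohomology in degree $>w$, and a morphism $\mathcal N'_{\et}\to\FF[-w]$ is determined by its effect on the $w$-th cohomology sheaf. Now $\psi$ sends $\{t_1,\dots,t_p\}\cup z'$ to the locally constant function whose value at $u\in U(\CC)$ is the intersection number modulo $2$ of $z'_u$ with $K$. This is zero by Condition \ref{even}. The claim follows.

Choose a proper hypercovering $Y_\bullet\to Y$ by smooth real schemes. By cohomological descent \cite[\S5.3, \S6.2]{Del74}, we have $H^p_G(Y(\CC))=H^p_{\et}(Y_\bullet,\FF)$. The element $z$ of $H^{2k}_{\mathcal M}(M,\FF(k))$ pulls back to a class in $H^{2k}(Y_\bullet,\mathcal N)$. The class in the statement is its image under sheafification followed by $\psi$. So it is zero.
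\end{proof}

\section{Transversality of Hecke Translates}\label{hecke}

Here we construct a family of non-simple abelian varieties which passes through a given open subset of $\HH^\sigma$ and is in good position with respect to a given stratification. We keep the notation of Theorem \ref{key}.

Let $\Gamma\subset\Sp(\Lambda)$ be the principal congruence subgroup of level $3$. Put $B=\Gamma\backslash\HH$, with universal abelian scheme $\mathcal A\to B$. As $\sigma$ normalizes $\Gamma$, it makes $B$ a smooth real variety and $\mathcal A$ a real abelian scheme.

Put $c_j=(1-\sigma)b_j\in V^-$, so that $E(a_j,c_l)=2\delta_{jl}$. Let $N_1$ be the complement of $N\cup Q$; it contains $P$. Define
\[
\Lambda_1=\Lambda_N\oplus\bigoplus_{j\in N_1}(\ZZ a_j\oplus\ZZ c_j),\qquad V_1=\Lambda_{1,\QQ},\qquad V_2=\bigoplus_{j\in Q}(\QQ a_j\oplus\QQ c_j),\qquad\Lambda_2=\Lambda\cap V_2 .
\]
Then $V=V_1\oplus V_2$ is a $\sigma$-stable orthogonal decomposition, and $\dim V_1\ge\dim V_2=2h\ge8$.

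Write $h=4t$. Endow $\QQ(\sqrt2,\sqrt{-1})^{2t}$ with the hermitian form
\[
\sum_{j\le t}v_j\bar w_j-\sqrt2\sum_{j>t}v_j\bar w_j ,
\]
with the symplectic form given by the trace of its imaginary part, and with coordinatewise complex conjugation. Rational symplectic spaces with an anti-symplectic involution are classified by their dimension. So we may identify this space with $(V_2,E,\sigma)$. The unitary group is then a $\QQ$-subgroup $M_2\subset\Sp(V_2)$ normalized by $\sigma$, and $M_2(\RR)=U(t,t)\times U(2t)$. Multiplication by $\pm\sqrt{-1}$ on each of the $4t$ complex coordinates of $V_{2,\RR}$, with the appropriate signs, is a point $c_0\in\HH(V_2)^\sigma$. Its $M_2(\RR)$-orbit is a $\sigma$-stable hermitian symmetric domain $D\subset\HH(V_2)$ of dimension
\[
n=t^2=h^2/16\ \ge\ p .
\]
The Hodge group of every point of $D$ lies in $M_2$. As $M_2$ is anisotropic, the arithmetic quotients of $D$ are compact.

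For $\gamma\in\Sp(V_\RR)$, define
\[
\iota_\gamma\colon\HH(V_1)\times D\to\HH,\qquad(s,c)\mapsto\gamma(s\oplus c)\gamma^{-1}.
\]
Suppose that $\gamma$ is rational and commutes with $\sigma$. Let $\Gamma_1\subset\Sp(\Lambda_1)$ and $\Gamma_2\subset M_2(\QQ)\cap\Sp(\Lambda_2)$ be the principal congruence subgroups of a sufficiently divisible level. Put $S=\Gamma_1\backslash\HH(V_1)$ and $C=\Gamma_2\backslash D$. These are smooth real varieties, and $C$ is projective. They carry real abelian schemes $\mathcal A_1$ and $\mathcal A_2$, with lattices $\Lambda_1$ and $\Lambda_2$. The map $\iota_\gamma$ induces a morphism of real varieties $\iota\colon S\times C\to B$.

\begin{proposition}\label{transversal}
Fix an algebraic Whitney stratification of $B_\CC$ and a non-empty open subset $\mathcal U\subset\HH^\sigma$. There exist $\gamma\in\Sp(V)$ commuting with $\sigma$, and a closed analytic subset $\Xi\subset\HH(V_1)$ of codimension at least $2$, such that:
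\begin{enumerate}
\item[\textup{(1)}] $d\gamma\in\mathrm{id}+2\,\mathrm{End}(\Lambda)$ for some odd integer $d$;
\item[\textup{(2)}] $\iota_\gamma(s_0,c_0)\in\mathcal U$ for some $s_0\in\HH(V_1)^\sigma\setminus\Xi$;
\item[\textup{(3)}] for every $s\in\HH(V_1)\setminus\Xi$, the map $\{s\}\times C\to B$ is transversal to the stratification outside a finite subset of $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B'=B'_1\cup\dots\cup B'_q$ be the union of special subvarieties given by Lemma \ref{axschanuel} below. Choose a component of the preimage of $B'_\nu$ in $\HH$, and let $H_\nu\subsetneq\Sp(V)$ be its generic Hodge group. There are only finitely many isotypic components $V'$ of $V$ under the groups $H_\nu$, and $E$ is non-degenerate on each of them. So there is an odd prime $\ell$ that divides none of the discriminants of $E$ on the lattices $\Lambda\cap V'^\perp$.

Choose dual bases $v_j$ of $\Lambda\otimes\ZZ_\ell\cap V^+_{\QQ_\ell}$ and $w_j$ of $\Lambda\otimes\ZZ_\ell\cap V^-_{\QQ_\ell}$. As $2h\le g$, the vectors $v_j$ and $\ell w_j+w_{h+j}$, for $1\le j\le h$, make sense. They span a saturated $\sigma$-stable sublattice of $\Lambda\otimes\ZZ_\ell$ on which $E$ is non-degenerate and divisible by $\ell$. Some element of $\GL(V^+)(\QQ_\ell)$ carries $V_{2,\QQ_\ell}$ to its span. By weak approximation in $\GL(V^+)$ at the places $2$, $\ell$ and $\infty$, there is a rational $\gamma$ that satisfies (1), such that $\iota_\gamma(s_0,c_0)\in\mathcal U$ for some $s_0\in\HH(V_1)^\sigma$, and such that
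\begin{equation}\label{divisible}
E\equiv0\pmod\ell\quad\text{on }\Lambda\cap\gamma V_2 .
\end{equation}

We claim that if $s\in\HH(V_1)$ has Hodge group $\Sp(V_1)$, then the image of $\{s\}\times C$ does not meet $B'$. Let $c\in D$. The Hodge group of $s\oplus c$ lies in $\Sp(V_1)\times M_2$ and surjects onto $\Sp(V_1)$. Since $\Sp(V_1)$ is almost simple and $\dim\Sp(V_1)>\dim M_2$, this Hodge group contains $\Sp(V_1)\times\{1\}$. Suppose that $\iota_\gamma(s,c)$ maps to $B'_\nu$. Then some $\Gamma$-conjugate $H$ of $H_\nu$ contains $\Sp(\gamma V_1)$. By Lemma \ref{group} below, $\gamma V_1$ lies in an isotypic component $V'\ne V$ of $H$. Then $0\ne V'^\perp\subset\gamma V_2$. By (\ref{divisible}), $\ell$ divides the discriminant of $\Lambda\cap V'^\perp$. This contradicts the choice of $\ell$ and proves the claim.

As $C$ is projective, the projection of $\iota^{-1}(B')$ to $S$ is a closed algebraic subset. Let $\Xi$ be its preimage in $\HH(V_1)$. By the claim and Baire's theorem, each component of $\Xi$ lies in a proper special subdomain. Such a subdomain is totally geodesic. A proper totally geodesic submanifold of an irreducible symmetric space has real codimension at least the rank \cite[Theorem 1.1]{BO18}, and here the rank is $g-h\ge4$. So $\Xi$ has complex codimension at least $2$. After moving $s_0$ slightly, we obtain (2).

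Finally, the locus where $\{s\}\times C\to B$ is not transversal is a closed analytic subset of the compact manifold $C$. If it is infinite, it has positive dimension, and $s\in\Xi$ by Lemma \ref{axschanuel}. This proves (3).
\end{proof}

\begin{lemma}\label{axschanuel}
There is a finite union $B'$ of proper special subvarieties of $B_\CC$ with the following property. Let $\gamma\in\Sp(V_\RR)$ and $s\in\HH(V_1)$. Suppose that the map $D\to B$ induced by $\iota_\gamma(s,\cdot)$ fails to be transversal to the stratification along an analytic germ of positive dimension. Then its image meets $B'$.
\end{lemma}

\begin{proof}
Write $\mathbf G=\Sp(V_\CC)$. Let $\Omega\to B_\CC$ be the period torsor. Its points are the pairs $(b,\phi)$, where $\phi\colon H_1(\mathcal A_b,\CC)\to V_\CC$ is a symplectic isomorphism. It is an algebraic $\mathbf G$-torsor with an algebraic flat connection. Locally on $B$ it is a product with $\mathbf G$, and the leaves are the fibres of the projection to $\mathbf G$. We use the Ax--Schanuel theorem for $\Omega$, see \cite[Theorem A]{BCFN21} and \cite[\S1.2]{BT22}:

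\begin{quote}
Let $Z\subset\Omega$ be an irreducible algebraic subvariety, and let $U$ be an irreducible component of its intersection with a leaf. If $\dim Z-\dim U<\dim\mathbf G$, then the Zariski closure of the image of $U$ in $B$ has algebraic monodromy group smaller than $\mathbf G$.
\end{quote}
If moreover $\dim U>0$, then this Zariski closure lies in a proper special subvariety. Indeed, its connected monodromy group is non-trivial, and is normal in its generic Hodge group \cite{And92}.

Let $\check\HH$ be the Lagrangian Grassmannian of $V_\CC$. The Hodge filtration defines an algebraic map $\mathrm{per}\colon\Omega\to\check\HH$. On the leaf indexed by $\eta\in\mathbf G$, it is given by $J\mapsto\eta J$. Fix $s_*\in\HH(V_1)$, and let $\check D\subset\check\HH$ be the $M_2(\CC)$-orbit of $s_*\oplus c_0$. Every $\iota_\gamma(s,D)$ is open in a translate $\eta^{-1}\check D$.

Let $\Sigma\subset\Omega$ be the set of points $(b,\phi)\in\mathrm{per}^{-1}(\check D)$ at which the restriction of $\mathrm{per}$ to the horizontal lift of the stratum of $b$ is not transversal to $\check D$. This set is constructible, because the connection is algebraic. Its intersection with the leaf indexed by $\eta$ is the locus where $\eta^{-1}\check D$ is not transversal to the stratification. Since $\mathbf G$ acts transitively on $\check\HH$, Sard's theorem shows that this intersection is empty for almost all $\eta$.

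Write $\Sigma$ as a finite union of smooth, irreducible, locally closed subvarieties $\Sigma_\nu$, on each of which the local projections to $\mathbf G$ have constant rank $\rho_\nu$. We have just seen that $\rho_\nu<\dim\mathbf G$. The non-empty intersections of $\Sigma_\nu$ with leaves have pure dimension $\dim\Sigma_\nu-\rho_\nu$. If this number is positive, then Ax--Schanuel, applied to the closure of $\Sigma_\nu$, shows that every point of $\Sigma_\nu$ maps into some proper special subvariety. There are countably many of these, so all of $\Sigma_\nu$ maps into a single one. Let $B'$ be the union of the special subvarieties obtained in this way. A germ as in the statement lifts to a germ of positive dimension in the intersection of $\Sigma$ with a leaf. Such a germ meets some $\Sigma_\nu$ with $\dim\Sigma_\nu>\rho_\nu$.
\end{proof}

\begin{lemma}\label{group}
Let $H\subset\Sp(V)$ be a connected reductive $\QQ$-subgroup that contains $\Sp(U)$, for a symplectic subspace $U\ne0$. Then the $H$-submodule $V'$ generated by $U$ is an isotypic component of $V$. If $V'=V$, then $H=\Sp(V)$.
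\end{lemma}

\begin{proof}
Decompose $V_\CC$ into irreducible $H_\CC$-modules. The group $\Sp(U)$ acts trivially on all summands but one, and that one contains $U_\CC$. So it equals $V'_\CC$, which gives the first assertion.

View $\mathfrak h=\mathrm{Lie}\,H_\CC$ inside $\mathfrak{sp}(V_\CC)=\mathrm{Sym}^2V_\CC$. The set $O=H(\CC)\cdot U_\CC$ is irreducible, spans $V'_\CC$, and satisfies $v^2\in\mathfrak h$ for all $v\in O$. Let $U'\supset U_\CC$ be a maximal subspace with $\mathrm{Sym}^2U'\subset\mathfrak h$. The bracket $[u^2,v^2]$ is a non-zero constant times $E(u,v)\,uv$. So if $v\in O$ is not orthogonal to $U'$, then $uv\in\mathfrak h$ for general $u\in U'$, hence for all $u\in U'$. By maximality, $v\in U'$. Thus $O\subset U'\cup U'^\perp$. As $O$ is irreducible and not contained in $U'^\perp$, we get $V'_\CC\subset U'$. The second assertion follows.
\end{proof}

\section{Real Cycle Classes in Families}\label{family}

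We now turn to the proof of Theorem \ref{key}. Let $\alpha\in H^*(X)$ be the class of a cycle on $A_J$, of the codimension considered in (i) or (ii). We first attach to $\alpha$ an equivariant cohomology class $u$.

Take $J$ such that its image in $B(\RR)$ is generic over a countable field of definition of $\mathcal A\to B$. This is a very general condition. Spreading out our cycle, we obtain a smooth morphism $T\to B$ of real varieties, a real point of $T$ above the image of $J$, and a cycle $Z$ on $\mathcal A_T$ that extends the given one. After cutting with real hypersurfaces through this point, we may assume that $T\to B$ is \'etale. The Borel--Haefliger class of the fibre of $Z$ is locally constant on $T(\RR)$. So, after shrinking $T$, we are in the following situation. The morphism $T\to B$ is a finite \'etale cover of a dense Zariski open subset $B^\circ\subset B$. There are a non-empty open set $\mathcal U\subset\HH^\sigma$ and a lift $\mathcal U\to T(\RR)$ along which the fibres of $Z$ have class $\alpha$.

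Choose a Whitney stratification of $B_\CC$ in which $B^\circ$ is a stratum, and apply Proposition \ref{transversal}. Put
\[
T'=T\times_B(S\times C),\qquad\widetilde T=T'(\CC)\times_{S(\CC)}\HH(V_1),\qquad f\colon\widetilde T\to\HH(V_1)\times C .
\]
The map $d\gamma\colon\Lambda_1\oplus\Lambda_2\to\Lambda$ defines a real isogeny $\mathcal A_1\times\mathcal A_2\to\iota^*\mathcal A$ over $S\times C$. Pull $Z$ back along this isogeny. In case (i), restrict the result to $\mathcal A_1\times\{0\}$. In case (ii), push it forward along $\mathcal A_2$. In both cases we obtain a class
\[
z\in\CH^{p+i}(\mathcal A_1\times_ST').
\]
Let $K_0=\prod_{j\in P}(\RR a_j/\ZZ a_j)\times K$. It maps equivariantly to $\Lambda_{1,\RR}/\Lambda_1$, which is the fibre of the topologically trivial pull-back of $\mathcal A_1$ to $\HH(V_1)$. Hence we can define
\[
u=\int_{K_0}\cl(z)\in H^p_G(\widetilde T).
\]
For $s\in\HH(V_1)^\sigma$, we say that $u$ \emph{vanishes near $s$} if it is zero on the preimage in $\widetilde T$ of some $G$-stable open neighbourhood of $s$ in $\HH(V_1)$. This is an open condition on $s$.

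\begin{proposition}\label{lefschetz}
If $u$ vanishes near one point of $\HH(V_1)^\sigma\setminus\Xi$, then it vanishes near every point of this set.
\end{proposition}

\begin{proposition}\label{cusp}
The class $u$ vanishes near some point of $\HH(V_1)^\sigma$.
\end{proposition}

Let us first see how these two propositions give the theorem.

\begin{proof}[Proof of Theorem \ref{key}]
The set $\Xi$ is nowhere dense in $\HH(V_1)^\sigma$. So Propositions \ref{cusp} and \ref{lefschetz} show that $u$ vanishes near $s_0$. By Proposition \ref{transversal}(2), the lift $\mathcal U\to T(\RR)$ gives a fixed point $t_0\in\widetilde T$ above $(s_0,c_0)$. Thus $u|_{t_0}=0$. By Lemma \ref{integration}, this means that $\langle\cl_\RR(z_{t_0}),[K_0^G]\rangle=0$.

By Proposition \ref{transversal}(1), the endomorphism $d\gamma$ of $X$ induces the identity on $H_*(X)$. The map $\cl_\RR$ commutes with pull-back and proper push-forward. In case (i), the last pairing is therefore $\langle\alpha,a_P[K^G]\rangle$. In case (ii), the real locus of $V_{2,\RR}/\Lambda_2$ has class $a_Qx_Q$, and the pairing is $\langle\alpha,a_P[K^G]\,a_Qx_Q\rangle$.
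\end{proof}

\begin{proof}[Proof of Proposition \ref{lefschetz}]
Put $F=Rf_*\FF$. This is a $G$-equivariant constructible complex on $\HH(V_1)\times C$. For $s\in\HH(V_1)^\sigma$, let $u_s$ be the image of $u$ in $H^p_G(\{s\}\times C,F)$. As $C$ is compact, $u$ vanishes near $s$ if and only if $u_s=0$.

The intersection of $\Xi$ with the convex cone $\HH(V_1)^\sigma$ is real analytic of codimension at least $2$. So any two points of its complement are joined by a polygonal path in this complement. It suffices to show that the vanishing of $u_s$ is locally constant along a line segment that avoids $\Xi$. Let $s$ be a point of such a segment. Let $\Delta\subset\HH(V_1)$ be a small disc centred at $s$ in the complexified line, and let $F_\Delta$ be the restriction of $F$ to $\Delta\times C$. Let $\Phi$ be the complex of vanishing cycles of $F_\Delta$ along $\{s\}\times C$, that is, the cone of the map from $F|_{\{s\}\times C}$ to the nearby cycles. For real $s'\in\Delta\setminus\{s\}$, we have $G$-equivariant restriction maps
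\begin{equation}\label{restriction}
R\Gamma(\{s\}\times C,F)\xleftarrow{\ \sim\ }R\Gamma(\Delta\times C,F)\longrightarrow R\Gamma(\{s'\}\times C,F),
\end{equation}
and the cone of the second map is isomorphic to $R\Gamma(C,\Phi)$.

We claim that this cone has no cohomology in degree $<n=\dim C$. We use the standard exactness properties of the perverse $t$-structure, see \cite[\S10.3]{KS90} and \cite[Ch.~6]{Sch03}. Since $f$ is \'etale, $F[\dim\HH(V_1)+n]$ lies in ${}^pD^{\ge0}$. Restriction to a submanifold of codimension $e$, shifted by $[-e]$, is left $t$-exact. So $F_\Delta[n+1]\in{}^pD^{\ge0}$. The functor of vanishing cycles, shifted by $[-1]$, is $t$-exact. So $\Phi[n]\in{}^pD^{\ge0}$.

Next, let $c\in C$ be a point at which $\{s\}\times C\to B$ is transversal to the stratification. Near $(s,c)$, the preimages of the strata form a Whitney stratification of $\HH(V_1)\times C$. The complex $F$ is constructible for it, and each stratum maps submersively to $\HH(V_1)$. By Thom's isotopy lemma, $F$ is locally trivial over $\HH(V_1)$ near $(s,c)$, so $\Phi_c=0$. By Proposition \ref{transversal}(3), the support of $\Phi$ is therefore finite. A complex with finite support lies in ${}^pD^{\ge0}$ only if its stalks lie in degrees $\ge0$. This proves the claim.

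As $p\le n$, the claim shows that the cone has no $G$-hypercohomology in degree $p-1$. Hence the second map in (\ref{restriction}) is injective on $H^p_G$. It follows that $u_s=0$ if and only if $u_{s'}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cusp}]
Let $\overline S$ be a smooth projective real compactification of $S$ whose boundary is a normal crossings divisor. The level is at least $3$, so $\mathcal A_1$ has semi-abelian reduction at the generic points of the boundary. By \cite[Theorem V.6.7]{FC90}, it then extends to a semi-abelian scheme $\mathcal G\to\overline S$. By resolution of singularities, $T'$ is a dense open subset of a smooth real variety $\overline T$ which is proper over $\overline S$. The variety $M=\mathcal G\times_{\overline S}\overline T$ is smooth, and $z$ extends to a class $\bar z\in\CH^{p+i}(M)$. Integrating $\cl(\bar z)$ over $K_0$, we see that $u$ extends to a class $\bar u$ on $\overline T(\CC)\times_{\overline S(\CC)}\HH(V_1)$. This space is proper over $\HH(V_1)$.

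For $\tau$ in the upper half plane, let $s(\tau)\in\HH(V_1)$ be the point that defines
\[
A_N\times\prod_{j\in N_1}\CC/(\ZZ+\tau\ZZ),\qquad a_j\mapsto1,\quad c_j\mapsto\tau .
\]
Here $A_N$ is given by Condition \ref{even}. The map $\tau\mapsto s(\tau)$ descends to a real morphism from a modular curve to $S$. It extends to a morphism from the complete modular curve to $\overline S$. So the real points $s(\sqrt{-1}\,y)$ tend, as $y\to\infty$, to a point $s_\infty\in\overline S(\RR)$.

Semi-abelian extensions over a normal base are unique \cite[Proposition I.2.7]{FC90}. Near the cusp, the pull-back of $\mathcal G$ is therefore the product of $A_N$ with copies of the identity component of a Tate curve. In the coordinate $\exp(2\pi\sqrt{-1}\,\cdot)$ on each elliptic factor, complex conjugation is $t\mapsto1/\bar t$, and $\RR a_j/\ZZ a_j$ is the unit circle. Thus $\mathcal G_{s_\infty}=\mathbb S^{N_1}\times A_N$. Moreover, the maps $K_0\to\mathcal G_{s(\sqrt{-1}y)}(\CC)$ extend continuously to $y=\infty$. Their limit is the map $K_0\to(\mathbb S^P\times A_N)(\CC)$ of Proposition \ref{vanishing}.

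Let $\overline T_{[1,\infty]}$ be the pull-back of $\overline T(\CC)$ along the real arc $[1,\infty]\to\overline S(\RR)$. It is a compact $G$-space. Integration over $K_0$ defines a class in $H^p_G(\overline T_{[1,\infty]})$, which agrees with $\bar u$ over $[1,\infty)$. Its restriction to the fibre over $\infty$ is zero, by Proposition \ref{vanishing} applied to $Y=\overline T_{s_\infty}$. By proper base change, it is zero on the fibre over some finite $y$. By proper base change again, $\bar u$ is zero over a $G$-stable neighbourhood of $s(\sqrt{-1}\,y)$ in $\HH(V_1)$. The same then holds for $u$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{second}}\label{proofs}

It remains to find enough test cycles. Throughout this section, $A=A_J$ is very general.

\subsection{Generation by divisors}

We prove the conclusion of Theorem \ref{main} for $k\ge2$, assuming only that there is a multiple $h$ of $4$ with
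\begin{equation}\label{range}
k-1\le h^2/16,\qquad k+h+3\le g,\qquad 2h\le g .
\end{equation}
This is enough. Indeed, put $t=\lceil\sqrt{k-1}\,\rceil$ and $h=4t$. The first inequality is clear. If $g\ge k+4\sqrt k+10$, the second follows from $t<\sqrt k+1$. Since $k\ge(t-1)^2+2$, we also have $g\ge t^2+2t+9\ge8t$.

Suppose that $j,l\le r$, or that $j>r$ and $l=j'$. Let $K_{j,l}$ be the subtorus spanned by $a_j$ and $b_l$. It is a test cycle of dimension $2$ on $\{j,l\}$, and $\int_{K_{j,l}}E=\delta_{jl}$. The class $[K_{j,l}^G]$ is $a_jx_l$ if $j\le r$, and $a_j$ if $j>r$. Define the \emph{order} of a monomial $a_Ix_L$ to be $|L|+|\{j\in I:j>r\}|$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha\in H^k_{\alg}(A(\RR))$. All monomials below have $|I|=k$.

\smallskip\noindent
\emph{Step 1: $\alpha$ vanishes on the monomials of order at least $2$.}
By (\ref{translation}), we may assume that the order is exactly $2$, or that $L$ is empty. We shall write $a_Ix_L=a_P[K^G]$, where
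\[
K=K_{j_1,l_1}\times K_{j_2,l_2},\qquad P=I\setminus\{j_1,j_2\},
\]
in such a way that $P$ is disjoint from $N_0=\{j_1,j_2,l_1,l_2\}$. Call $j\in I$ \emph{single} if $j'\notin I$. There are three cases.
\begin{itemize}
\item $L=\{l_1,l_2\}$ and $I\subset\{1,\dots,r\}$. Choose distinct $j_1,j_2\in I$ with $I\cap L\subset\{j_1,j_2\}$.
\item $L=\{l_1\}$ and $I$ has exactly one element $j_2>r$. Put $l_2=j_2'$. Choose $j_1\in I\setminus\{j_2\}$, with $j_1=l_1$ if $l_1\in I$.
\item $L$ is empty. Choose distinct $j_1,j_2>r$ in $I$ as follows. Take two single elements if possible. Otherwise take a pair $j\ne j'$ if possible. Otherwise take any two. Put $l_1=j_1'$ and $l_2=j_2'$.
\end{itemize}
In each case $N_0$ is stable under $j\mapsto j'$ and disjoint from $P$. If $|N_0|=4$, put $N=N_0$. If $|N_0|<4$, then $P$ contains at most one single element, so $P\cup P'$ has at most $k-1$ elements. We can then add orbits outside $P\cup P'$ to $N_0$, to get a stable set $N$ with $4$ or $5$ elements.

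By (\ref{range}) we have $|N|+|P|+h\le g$, so there is a set $Q$ as in Theorem \ref{key}. Condition \ref{even} holds by Lemma \ref{parity}(b). Theorem \ref{key}(i) gives $\langle\alpha,a_Ix_L\rangle=0$.

\smallskip\noindent
\emph{Step 2: the monomials of order $1$.}
Every such monomial has the form $a_P[K_{j,l}^G]$, with $P\subset\{1,\dots,r\}$, $|P|=k-1$ and $j,l\notin P$. Fix $P$. Apply Theorem \ref{key}(i) and Lemma \ref{parity}(a) to the test cycles $K_{j,l}$ and $K_{j,j}\sqcup K_{l,l}$, for $j\ne l$, whenever they are defined. Both live on $N=\{j,l\}$, and $E$ is even on both. We find an element $\beta_P\in\FF$ such that
\begin{equation}\label{beta}
\big\langle\alpha,a_P[K_{j,l}^G]\big\rangle=\beta_P\,\delta_{jl}
\end{equation}
for all $K_{j,l}$ with $j,l\notin P$. Put $\beta=\sum_P\beta_Pe_P$. The formula for $\theta$ in Lemma \ref{divisors} shows that $\beta\theta$ satisfies the same equations (\ref{beta}).

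The class $\alpha-\beta\theta$ is algebraic. By Step 1 and (\ref{beta}), it vanishes on all monomials of positive order. It thus lies in $\bigwedge^k\langle e_1,\dots,e_r\rangle$. The opposite inclusion is Lemma \ref{divisors}.
\end{proof}

\subsection{Maximal abelian varieties}\label{proofsecond}

From now on $r=g\ge72$ and $h=4\lceil\sqrt g\,\rceil$. Then $2h\le g\le h^2/16$. A class has degree less than $\delta$ if and only if it vanishes on all $a_Ix_L$ with $|L|\ge\delta$.

\begin{proof}[Proof of Theorem \ref{second}.A]
Put $d=g-k$. If $d\ge h+3$, then (\ref{range}) holds, and algebraic classes have degree at most $1$. Suppose that $1\le d\le h+2$, and put $i=\max(3,d)$. We show that every $\alpha\in H^k_{\alg}(A(\RR))$ has degree less than $h+i$, which gives both assertions. By (\ref{translation}), it is enough to prove that $\langle\alpha,a_Ix_L\rangle=0$ when $|I|=k$ and $|L|=h+i$.

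The monomial $a_Ix_L$ is the class of the fixed locus of a $G$-torus of dimension $k+|L|$. So if $|L|>k$, we conclude by Lemma \ref{integration}. Assume that $|L|\le k$. Since $|L\cap I|\ge|L|-d\ge h$, there is a set $Q\subset L\cap I$ with $|Q|=h$. Put $L_1=L\setminus Q$, and choose $I_1\subset I\setminus Q$ with $|I_1|=i$ and $L_1\cap I\subset I_1$. Put $P=I\setminus(Q\cup I_1)$, and let $N$ be the complement of $P\cup Q$. Then $N$ contains $I_1$ and $L_1$, and $|N|=i+d\ge4$.

The subtorus $K$ spanned by the $a_j$ with $j\in I_1$ and the $b_l$ with $l\in L_1$ is a test cycle of dimension $2i$ on $N$. It satisfies Condition \ref{even} by Lemma \ref{parity}(b). Since $a_Ix_L=a_P[K^G]\,a_Qx_Q$, Theorem \ref{key}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}.B]
A non-zero polynomial function of degree at most $\delta$ on $\FF^g$ is non-zero at $2^{g-\delta}$ points or more, as one sees by induction on $g$. With part A, this gives the first assertion. If $Z$ is a curve, its class is non-zero on at least $2^{g-h-2}$ components of $A(\RR)$. The real locus of its normalization has at least that many components, and Harnack's inequality bounds the genus.
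\end{proof}

\begin{proof}[Proof of Theorem \ref{second}.C]
A class $\xi\in H^{2k}_G(A(\CC),\ZZ(k))$ belongs to $\mathrm{Hdg}^{2k}_G(A(\CC),\ZZ(k))_0$ if its image in $H^{2k}(A(\CC),\CC)$ has type $(k,k)$, and its restriction to $X$ modulo $2$ has the shape (\ref{kahn}). Steenrod squares vanish on tori. So the second condition says that this restriction is $\alpha\,\omega^k$ for some $\alpha\in H^k(X)$. If $\xi$ is algebraic, then so is $\alpha$.

As a $G$-space, $A(\CC)$ is the product of $g$ circles with trivial action and $g$ circles on which $G$ acts by a reflection. These circles give classes $\tilde e_j\in H^1_G(A(\CC),\ZZ)$ and $\tilde y_l\in H^1_G(A(\CC),\ZZ(1))$, which restrict modulo $2$ to $e_j$ and $y_l\omega$. Let $\tilde\omega$ be the generator of $H^1(G,\ZZ(1))=\ZZ/2$. For $|I|=k$ and $|L|<k$, put
\[
\xi_{I,L}=\tilde e_I\,\tilde y_L\,\tilde\omega^{\,k-|L|}\in H^{2k}_G(A(\CC),\ZZ(k)).
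\]
This class is $2$-torsion and restricts to $e_Iy_L\,\omega^k$. It therefore lies in $\mathrm{Hdg}^{2k}_G(A(\CC),\ZZ(k))_0$.

If $k\le g-h-3$, take $L=\{l\}$ with $l\notin I$. Then (\ref{range}) holds, and $e_Iy_L$ is not algebraic by (\ref{beta}). If $k\ge g-h-2$, then $k\ge2h+3$, because $g\ge200$ implies $g\ge3h+5$. Take $|L|=2h+2$. Then $e_Iy_L$ is not algebraic by part A. In both cases $\xi_{I,L}$ is not algebraic.
\end{proof}

\end{document}
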